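\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\title{Mutation, concordance and the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arbitrarily large families of hyperbolic knots with the same colored Jones polynomial, no two of which are related by a sequence of Conway mutations and topological concordances. The knots also share their volume, their Kauffman polynomial and their HOMFLY polynomials in all symmetric colors. This solves a problem of Stoimenow and Tanaka.
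\end{abstract}

\maketitle

\section{Introduction}

A Conway mutation rotates a 2-string tangle in a knot by $\pi$. Knots related by a sequence of such moves are called mutants. They have the same HOMFLY and Kauffman polynomials, the same hyperbolic volume \cite{R1} and the same double branched cover \cite{Vi}. By a theorem of Morton and Traczyk \cite{MT} they also have the same colored Jones polynomial (CJP), by which we mean the whole sequence of $sl_2$ invariants. Problem 1.91(2) in \cite{Ki} asked for a converse for simple knots.

Stoimenow and Tanaka \cite{ST} disproved the converse by finding infinitely many pairs of hyperbolic non-mutants with equal CJP. Stoimenow \cite{S} then enlarged the pairs to families of any finite size. Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite \cite{DGST} explained such coincidences by genus 2 mutation (see also \cite{CL}) and showed that Khovanov homology can separate the knots. Recently the Links--Gould polynomials were shown to separate knots with equal CJP as well \cite{GL,HK}.

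These results leave open whether the converse holds up to concordance. The first pair in \cite{ST} consists of two ribbon knots, and both knots in the second are concordant to the trefoil. This led to the following problem.

\begin{problem}[{\cite[Problem 3.5]{ST}}]\label{prob}
Suppose two prime simple knots have the same CJP. (a) Must they be mutants or concordant? (b) Can they be joined by a sequence of mutations and CJP-preserving concordances?
\end{problem}

Mutation itself can change the concordance class \cite{KL}, so part (b) calls for an invariant of both operations. Let $\Theta$ be the group of oriented $\Z/2$-homology 3-spheres modulo \emph{topological} $\Z/2$-homology cobordism. The class in $\Theta$ of the double branched cover $M_2(K)$ is unchanged by mutation and by topological (locally flat) concordance. We use it to answer both parts in the negative, even when the concordances are only topological and may change the CJP.

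\begin{thm}\label{main}
For every knot $J$ and every $n$ there are hyperbolic knots $K_1,\dots,K_n$, with $K_1$ smoothly concordant to $J$, such that:
\begin{enumerate}
\item all $K_i$ have the same CJP, the same volume, the same Kauffman polynomial, and the same HOMFLY polynomial in every one-row or one-column color;
\item $[M_2(K_i)]\ne\pm[M_2(K_j)]$ in $\Theta$ for $i\ne j$.
\end{enumerate}
In particular, no two of them are related by a sequence of mutations, topological concordances and mirrorings.
\end{thm}

One can also divide the topological concordance group by the differences of mutants; compare \cite{KL}. The differences of knots with equal CJP span a subgroup of infinite rank in this quotient.

\begin{thm}\label{rank}
There is an infinite sequence of hyperbolic knots, each having the CJP of a smoothly slice hyperbolic knot, whose double branched covers are linearly independent in $\Theta$.
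\end{thm}

The knots in Theorem \ref{main} are related by genus 2 mutations. We have not been able to decide whether this is so for all hyperbolic knots with equal CJP.

In \S\ref{S2} we describe the move that preserves the polynomials. In \S\ref{S3} we construct the knots and reduce both theorems to Proposition \ref{distinct}, a statement about double covers. In \S\ref{S4} we obtain an obstruction to topological cobordisms by counting flat $SU(3)$ connections, and in \S\ref{S5} we apply it. The appendix proves an algebraic lemma used in the construction.

\section{Turns and the colored Jones polynomial}\label{S2}

In $\mathbb C\times\R$ consider
\[
B=\{|z|\le3\}\times[-1,1],\qquad B_0=\{|z|\le1\}\times[-1,1],\qquad a=\{2\}\times[-1,1].
\]
Let $V$ be the solid torus $\overline{B\setminus B_0}$. The rotation $\tau(z,t)=(\bar z,-t)$ preserves all four sets.

Let $A$ be a framed 2-string link in $B$ whose first string has ends $(2,\pm1)$ and whose second has ends $(0,\pm1)$. We orient the strings of both $A$ and $\tau A$ upward. Let $A(m)$ be obtained by replacing the second string by $m$ parallel strands, with any orientations. A \emph{turn} replaces $A(m)$ in a knot by $(\tau A)(m)$.

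Equivalently, a turn cuts out the exterior in $B$ of the second string and reglues it by $\tau$. So it is a mutation along a twice punctured torus, and it preserves hyperbolic volume \cite{R1}. In the language of \cite{DGST} it is a cabled mutation of type $(1,m)$, a special genus 2 mutation.

The next statement is known for the CJP and for the HOMFLY and Kauffman polynomials \cite{CL,DGST}. Our proof adapts the multiplicity argument of Morton and Cromwell \cite{MC}.

\begin{prp}\label{turn}
Let $U$ be a finite dimensional simple module over a complex simple Lie algebra, all of whose weights have multiplicity one. Then a turn preserves the quantum invariant of a zero-framed knot colored by $U$.
\end{prp}

\begin{proof}
Since $A$ and $\tau A$ have the same linking matrix, a turn does not change the framing number. The $m$ strands act as a single strand colored by a semisimple module. By naturality it suffices to show that $A$ and $\tau A$ act equally on $U\otimes U'$ for each simple $U'$.

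Each multiplicity in $U\otimes U'$ is bounded by a weight multiplicity of $U$. Hence $A$ acts by a scalar $\lambda_X(A)$ on each of the pairwise non-isomorphic simple summands $X$. The closure of $A$, together with its axis colored by $U''$, has invariant $\sum_X\lambda_X(A)S(X,U'')$, where $S$ is the invariant of the Hopf link.

The rotation $\tau$ carries this link to the corresponding link for $\tau A$, with all three orientations reversed. Reversing all orientations amounts to dualizing all colors. This does not change the invariant, since dualization is induced by a symmetry of the Dynkin diagram. So
\[
\sum_X\bigl(\lambda_X(A)-\lambda_X(\tau A)\bigr)S(X,U'')=0\quad\text{for all }U''.
\]
The functions $S(X,\cdot)/\dim_qX$ are distinct characters of the representation ring, so they are linearly independent. Thus $\lambda_X(A)=\lambda_X(\tau A)$.
\end{proof}

The proposition applies to all simple $sl_2$-modules, to the symmetric and exterior powers of the standard $sl_N$-module, and to the standard $so_{2N+1}$-module. Letting $N$ vary gives all the polynomials in Theorem \ref{main}(1).

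\section{The examples}\label{S3}

\subsection{Initial examples}

Take distinct primes $p,q\ge7$ and put
\[
K_0=T(2,p)\#T(2,q),\qquad M=M_2(K_0)=L(p,1)\#L(q,1).
\]
With a base point $*$ where the branch set meets the summing sphere, the deck transformation $\iota$ acts on $\Gamma=\pi_1M=\langle x,y\mid x^p,y^q\rangle$ by inverting $x$ and $y$.

Let $F$ be the free group on $b_1,b_2$. We also write $\iota$ for the automorphism of $F$ exchanging $b_1$ and $b_2$, and $\tau$ for the one inverting both. An element $b\in\Gamma$ defines a homomorphism $j:F\to\Gamma$ by $j(b_1)=b$ and $j(b_2)=\iota b$. A bar denotes the usual involution of a group ring.

From now on $G=SU(3)$, and its Lie algebra $\g$ carries the inner product $-\tr(\xi\eta)$. The following lemma, in which the norms are operator norms on $\g$, is proved in the appendix.

\begin{lem}\label{alg}
For all sufficiently large $p,q$ there are $b\in[\Gamma,\Gamma]$, an element $f\in\Z[F]$ of augmentation zero, and a smooth path of representations $\rho_s:\Gamma\to G$, $0\le s\le1$, with $\rho_0$ diagonal, such that $r_s=\Ad\circ\rho_s\circ j$ satisfies
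\[
\|r_s(\tau f)\|<1\ \text{ and }\ \|r_s(\iota\tau f)\|<1\ \text{ for all }s,\qquad \|r_1(f)\|>1.
\]
\end{lem}

Fix such data. Represent $b$ by a loop whose projection to $S^3$ is a smooth circle crossing $K_0$ only at $*$. After crossing changes of the circle with itself we may assume that it is unknotted. Enlarge a spanning disk slightly, make it transverse to $K_0$, and thicken it. With $\kappa(z,t)=(z,-2-t)$, this gives an embedding of $B\cup\kappa B$ in $S^3$ such that:
\begin{itemize}
\item the circle is the core $\{|z|=2\}\times\{0\}$ of $V$;
\item $K_0$ meets $B\cup\kappa B$ in $a\cup\kappa a$ and in vertical strands of $B_0\cup\kappa B_0$.
\end{itemize}
The preimage $\tilde V\subset M$ of $V$ is a genus 2 handlebody whose spine consists of the two lifts of the core. So $\pi_1\tilde V=F$, and the inclusion induces $j$. The deck transformation induces $\iota$ on $F$, and one of the two lifts of the rotation induces $\tau$. We identify the group of the preimage of $\kappa V$ with $F$ by vertical translation. Then one lift of $\kappa$ induces the identity.

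\begin{lem}\label{link}
There is a $+1$-framed link $L=c_1\cup c_2\subset V\setminus a$ which is trivial in $B$, each of whose components bounds a disk in $V\setminus a$, and whose preimage in $\tilde V$ has linking matrix $H(f)\oplus H(\iota f)$ over $\Z[F]$, where
\[
H(f)=\begin{pmatrix}1&f\\ \bar f&1\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Write $f=\sum_{i=1}^{2k}(-1)^ig_i$ with $g_i\in F$. Represent the $g_i$ by loops missing the branch arc, and project these to $V\setminus a$.

Start with a trivial link in a small ball in $V\setminus a$, and push $k$ fingers of $c_1$ through a disk bounded by $c_2$. Shrink this disk to a neighborhood of a star with $2k$ legs, ending at the $2k$ intersection points. Number the legs so that the $i$th point has sign $(-1)^i$. The group $\pi_1(V\setminus a)$ is generated by meridians of $a$ and $B_0$. So by dragging the middle of the $i$th leg across $a$ and $B_0$, we can make it follow the $i$th loop. These moves are isotopies of the link in $B$.

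Each component of the resulting link $L$ bounds an embedded disk in $V\setminus a$, so its different lifts do not link each other. In the universal cover of $\tilde V$, a lift of the disk of $c_2$ meets the $g_i$-translate of one lift of $c_1$ with sign $(-1)^i$, and has no other intersections. This gives the block $H(f)$, and the deck transformation gives the other block.
\end{proof}

The reflected link $\kappa L$ has framings $-1$. Surgery on $L\cup\kappa L$ or on $\tau L\cup\kappa L$ gives $S^3$ again. Let $K$ and $K'$ be the respective images of $K_0$, and put $M'=M_2(K')$.

\begin{prp}\label{pair}
The knot $K'$ is a turn of $K$, and $K$ is smoothly concordant to $K_0$.
\end{prp}

\begin{prp}\label{distinct}
We have $|H_1(M')|=pq$. If $n\ge1$ and $Z$ is a $\Z/2$-homology sphere with $|H_1(Z)|$ prime to $pq$, then $n[M']\ne n[M]+[Z]$ in $\Theta$.
\end{prp}

We prove Proposition \ref{distinct} in \S\ref{S5}.

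\begin{proof}[Proof of Proposition \ref{pair}]
Surgery on $L$ changes $a$ and the core of $B_0$ into a string link $A$, and surgery on $\tau L$ changes them into $\tau A$. This proves the first claim. The part of $K$ in $B\cup\kappa B$ is the product of the string link $A(m)$ with its reflection. Such a product is smoothly concordant, relative to its ends, to the trivial string link.
\end{proof}

\subsection{Hyperbolic examples}

A compact connected orientable 3-manifold with nonempty boundary is \emph{excellent} if it is irreducible, boundary-irreducible, anannular, atoroidal and not a ball. By Thurston's theorem, a knot with excellent exterior is hyperbolic. We use two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{My}.
\begin{itemize}
\item In a compact connected orientable 3-manifold with no boundary spheres, every nonempty compact proper 1-manifold is ribbon concordant, relative to its boundary, to one with excellent exterior.
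\item A connected 3-manifold obtained by gluing excellent manifolds along subsurfaces of their boundaries is excellent, provided that these subsurfaces and their complements are incompressible, and each glued component has negative Euler characteristic.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k\ge1$ with $2^k\ge n$. Choose $2k$ distinct large primes $p_l,q_l$ not dividing the determinant of $J$. Let $K_0^l,K^l,K'^l$ be the knots constructed from $p_l,q_l$, and put $\delta_l=[M_2(K'^l)]-[M_2(K_0^l)]$. Form
\[
J\ \#\ \mathop{\#}_{l=1}^k\bigl(K^l\,\#-K_0^l\bigr),
\]
summing away from the balls used above. Here $-K_0^l$ is the concordance inverse, so this knot is smoothly concordant to $J$.

Let $V_l$ be the $l$th copy of $V$ after the surgery on $L$. The tori $\partial V_l$ cut $S^3$ into the $V_l$ and one outer piece. In each piece, replace the arcs of the knot by concordant arcs with excellent exterior. Call the result $K_\varnothing$. For $S\subset\{1,\dots,k\}$, let $K_S$ be obtained from it by regluing $V_l$ by $\tau$ for all $l\in S$.

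The exterior of $K_S$ is a union of excellent manifolds along twice punctured tori. The meridians of the arcs are nonseparating in the boundaries of these manifolds. Hence the punctured tori and the complementary annuli are incompressible, and $K_S$ is hyperbolic.

Each copy of $B_0$ is a neighborhood of a proper disk in the outer piece. After an isotopy there, the knot meets it in vertical strands. So the $K_S$ are related by turns, and (1) follows from \S\ref{S2}.

The concordances in the pieces are fixed on the tori, so they can be reglued too. With Proposition \ref{pair} this gives
\[
[M_2(K_S)]=[M_2(J)]+\sum_{l\in S}\delta_l .
\]
Suppose that $[M_2(K_S)]=\pm[M_2(K_{S'})]$ and that $l$ lies in exactly one of $S,S'$. Then $\delta_l=[Z]$ for some $Z$ with $|H_1(Z)|$ prime to $p_lq_l$, contrary to Proposition \ref{distinct}. So any $n$ of the $K_S$, starting with $K_\varnothing$, will do.
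\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Take infinitely many disjoint pairs of large primes. For each pair, apply the construction above with $k=1$ and $J$ the unknot. We get a smoothly slice hyperbolic knot, and a hyperbolic knot with the same CJP whose double cover has class $\delta_l$. By Proposition \ref{distinct}, no nonzero multiple of $\delta_l$ is a combination of the other classes.
\end{proof}

\section{Flat connections on definite cobordisms}\label{S4}

\subsection{The obstruction}

Let $T\subset G$ be the diagonal torus. Write $\g=\mathfrak t\oplus\g_1\oplus\g_2\oplus\g_3$, where $T$ rotates the plane $\g_i$ through a root $\alpha_i$. For a connected manifold $Y$ with an orthogonal local system $\mathfrak a$, put
\[
z(Y;\mathfrak a)=\dim_\R Z^1(\pi_1Y;\mathfrak a)=\rank\mathfrak a-\dim H^0(Y;\mathfrak a)+\dim H^1(Y;\mathfrak a).
\]

Let $W$ be a compact oriented topological 4-manifold and $\chi$ a character of $\pi_1W$ of finite order. The difference $\sign(W;\chi)-\sign W$ between the twisted and ordinary signatures depends only on the boundary. It is the Casson--Gordon invariant $\sigma(\partial W,\chi)$; see \cite{CG}, and \cite[\S14B]{Wa} for the topological category. This invariant is additive under connected sum, is unchanged by $\chi\mapsto\chi^{-1}$, and vanishes for trivial $\chi$.

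Now let $W$ be connected, with $H_1(W;\Z/2)=0$ and negative definite (possibly zero) intersection form. Let its boundary consist of two $\Z/2$-homology spheres $Y_0,Y_1$. We assume the following.
\begin{itemize}
\item[(a)] $C\subset\Hom(\pi_1Y_0,G)$ is a closed smooth manifold, invariant under conjugation by $T$, on which $z(Y_0;\g)$ is constant.
\item[(b)] $\rho_s:\pi_1Y_1\to G$, $0\le s\le1$, is a smooth path along which $z(Y_1;\g)$ is constant, and $\rho_0$ has values in $T$.
\item[(c)] There is exactly one $c\in C$ such that $c$ and $\rho_0$ have a common extension $\beta:\pi_1W\to T$.
\end{itemize}
Let $(T_cC)_i$ be the part of the tangent space of $C$ at $c$ lying in $Z^1(\pi_1Y_0;\g_i)$. Using the local systems given by $\beta$, define
\[
d_i=\dim(T_cC)_i-\tfrac12\bigl(z(Y_0;\g_i)+z(Y_1;\g_i)\bigr)-\sigma(\partial W,\alpha_i\beta).
\]

\begin{thm}\label{obs}
Under these assumptions:
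\begin{enumerate}
\item $d_i\le0$ for $i=1,2,3$.
\item Suppose that $d_1=d_2=d_3=0$. Let $\Lambda$ be a Hermitian matrix over $\Z[\pi_1Y_1]$ whose image over $\Z[\pi_1W]$ is the intersection matrix of some elements of $\pi_2W$. Then the symmetric operator $\Ad\rho_1(\Lambda)$ has no positive eigenvalue.
\end{enumerate}
\end{thm}

Counting flat connections modulo 2 on smooth cobordisms goes back to Fintushel--Stern, Mati\'c and Ruberman \cite{FS,Ma,R2}. We use a finite dimensional model, which needs no smooth structure. The idea of discarding the negative part of an obstruction space by means of isotropy comes from \cite{BJ,OT}. The proof of (2) is an analogue of the vanishing theorem for cosections in \cite{KiL}.

\subsection{Almost flat connections}

Replace $(W,\partial W)$ by a homotopy equivalent finite simplicial pair $(X,Y)$, where $Y=Y_0\sqcup Y_1$. Order the vertices and fix a relative fundamental cycle $[X]$. Choose a maximal tree of $X$ containing maximal trees of $Y_0$ and $Y_1$.

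A \emph{connection} $u$ assigns elements $g_{ij}=g_{ji}^{-1}\in G$ to the oriented edges, with $g_{ij}=1$ on the tree; we put $g_{ii}=1$. We consider only connections given on $Y_0$ by a point of $C$ and on $Y_1$ by some $\rho_s$. They are parametrized by $\cA\times[0,1]$, where $\cA$ is the product of $C$ and one copy of $G$ for each edge outside $Y$ and the tree.

Let $E$ be the Euclidean space of $\g$-valued functions on the triangles of $X$ that vanish on $Y$. Near the compact set of flat connections define the curvature $\mu(u)\in E$ by
\[
\mu(u)_{ijk}=\log(g_{ij}g_{jk}g_{ki}),\qquad i<j<k.
\]
For $x\in E$ put
\[
(\delta_ux)_{ijkl}=\Ad(g_{ij})x_{jkl}-x_{ikl}+x_{ijl}-x_{ijk}.
\]
On a 4-simplex with vertices $0,\dots,4$ and barycentric coordinates $t_i$, consider the Whitney form
\[
\omega_u(x)=2\sum_{i<j<k}\Ad(g_{0i})x_{ijk}\,(t_i\,dt_j\wedge dt_k-t_j\,dt_i\wedge dt_k+t_k\,dt_i\wedge dt_j).
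\]
Put $Q_u(x)=-\int_{[X]}\tr(\omega_u(x)\wedge\omega_u(x))$. Both $\delta_u$ and $Q_u$ are smooth in $u$.

If $u$ is flat, then $E=C^2(X,Y;\g)$ is the twisted cochain space and $\delta_u$ is its coboundary. By the de Rham theorem for Whitney forms \cite{Wh}, the restriction of $Q_u$ to $\ker\delta_u$ is then the pullback of the cup product form on $H^2(X,Y;\g)$.

A \emph{limit direction} at a flat connection $u$ is a limit of unit vectors $\mu(u')/|\mu(u')|$ along a sequence of nonflat connections $u'\to u$.

\begin{lem}\label{cone}
A limit direction $x$ at $u$ is a cocycle, vanishes on all spherical classes, and satisfies $Q_u(x)=0$.
\end{lem}

\begin{proof}
Put $\epsilon=|\mu(u')|$. Pull $u'$ back by a simplicial map from a triangulated 2-sphere, and trivialize it along a maximal tree of the sphere. Since the sphere is simply connected, each edge then carries a bounded product of conjugates of triangle holonomies and their inverses. So the edge elements are $\exp a_{ij}$ with $a=O(\epsilon)$, and the curvature is the ordinary coboundary of $a$ up to $O(\epsilon^2)$. Its signed sum over the sphere is therefore $O(\epsilon^2)$. Dividing by $\epsilon$, we see that $x$ vanishes on the sphere. Boundaries of 3-simplices give $\delta_ux=0$.

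For the last claim we make $u'$ into a bundle, as in \cite{CGM}. Use $\varphi_i=\sqrt{t_i}$ as smooth coordinates on each simplex, viewed as part of a round sphere. The Hermitian block matrix $(\varphi_i\varphi_jg_{ij})$ is a projection of rank 3 when the connection is flat. For $u'$ near $u$, its spectral subspace for the eigenvalues above $1/2$ defines a map from $X$ to a Grassmannian. This map is smooth on each simplex and depends smoothly on $u'$. Let $\Phi$ be the curvature of the pulled back tautological connection, and put $I(u')=-\int_{[X]}\tr(\Phi\wedge\Phi)$.

On a 4-simplex, change gauge at the vertices so that $g_{0i}=1$. Again $g_{ij}=\exp a_{ij}$, with $a_{ji}=-a_{ij}=O(\epsilon)$. First order perturbation gives a unitary frame $\xi$ of the spectral subspace with blocks
\[
\xi_i=\varphi_i\Bigl(1+\sum_jt_ja_{ij}\Bigr)+O(\epsilon^2),
\]
where the error estimate also holds for derivatives. Hence
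\[
\xi^*d\xi=\sum_{i<j}a_{ij}(t_i\,dt_j-t_j\,dt_i)+O(\epsilon^2).
\]
The leading term is the Whitney form of $a$. As the Whitney map is a cochain map, $\Phi=\omega_{u'}(\mu(u'))+O(\epsilon^2)$. Thus
\[
I(u')=Q_{u'}(\mu(u'))+O(\epsilon^3).
\]
The same computation shows that $\Phi=0$ on any simplex where the connection is flat.

Join $u$ to $u'$ by a short path in $\cA\times[0,1]$. All connections on it are flat on $Y$. So over the product of $Y$ with the path, $\Phi$ is divisible by the differential of the path parameter, and $\Phi\wedge\Phi=0$. Stokes' theorem gives $I(u')=I(u)=0$. Dividing by $\epsilon^2$ gives $Q_u(x)=0$.
\end{proof}

For flat $u$, let $b^\pm$ be the indices of inertia of the cup product form on $H^2(X,Y;\g)$. Put
\[
\nu^\pm(u)=\rank\delta_u+b^\pm,\qquad \ind(u)=\dim\cA-\dim E+\nu^-(u).
\]
For any $u$ and any $t>0$, put $Q_u^t(x)=Q_u(x)-t|\delta_ux|^2$.

\begin{lem}\label{index}
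For flat $u$, the form $Q_u^t$ has at most $\nu^-(u)$ negative eigenvalues, with equality for large $t$. The function $\nu^-$ is locally constant on the set of flat connections, and
\begin{equation}\label{ind}
\ind(u)=\dim C-\tfrac12\bigl(z(Y_0;\g)+z(Y_1;\g)+b^+-b^-+b_2(W)\dim\g\bigr).
\end{equation}
\end{lem}

\begin{proof}
A subspace of dimension above $\nu^-$ meets $\ker\delta_u$ in dimension above $b^-$, so it is not negative definite. On the other hand, take a maximal negative subspace of $\ker\delta_u$ and add a complement of $\ker\delta_u$. The sum is negative definite for large $t$. This proves the first claim. Since definiteness is an open condition, it also shows that $\nu^-$ is lower semicontinuous. Replacing $Q$ by $-Q$ shows the same for $\nu^+$.

Let $m=\dim\g$. Let $c^i,h^i,y^i$ be the dimensions of $C^i(X,Y;\g)$, $H^i(X,Y;\g)$ and $H^i(Y;\g)$; note that $h^0=0$. Counting edges and cocycles gives
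\[
\dim\cA=\dim C+c^1-c^0-m,\qquad \dim\ker\delta_u=h^2+c^1-c^0-h^1.
\]
So $\ind(u)=\dim C-m+h^1-h^2+b^-$. By duality, $H^0(X;\g)$ and $H^1(X;\g)$ have dimensions $h^4$ and $h^3$, and $H^2(X,Y;\g)\to H^2(X;\g)$ has rank $b^++b^-$. The exact sequence of the pair and the Euler characteristic therefore give
\[
h^4-y^0+h^1-h^3+y^1-h^2+b^++b^-=0,\qquad -h^1+h^2-h^3+h^4=m\,b_2(W).
\]
Together with $y^0-y^1=2m-z(Y_0;\g)-z(Y_1;\g)$, these yield \eqref{ind}.

Exchanging $b^+$ and $b^-$ gives the corresponding formula for $\nu^+$. By (a) and (b), the sum $\nu^++\nu^-$ is constant. Both summands are lower semicontinuous, so both are locally constant.
\end{proof}

\subsection{Proof of Theorem \ref{obs}}

Let $D\cong(\Z/2)^2$ be the group of real diagonal matrices in $G$. Its centralizer is $T$, and it acts on $\g_1,\g_2,\g_3$ by its three nontrivial characters. It acts by conjugation on $\cA\times\{0\}$ and on $E$, respecting $\mu$, $\delta$ and $Q$.

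The fixed flat connections are the extensions $\beta$ in (c). Their number is odd, because $|H_1(W)|$ is odd. At such a point everything in Lemma \ref{index} splits according to $\g=\mathfrak t\oplus\bigoplus\g_i$, and the calculation of \eqref{ind} applies to each summand. As $\sign W=-b_2(W)$, the contribution of $\g_i$ is $d_i$ and that of $\mathfrak t$ is $0$.

Let $\cR$ be the set of flat connections of index $d_1+d_2+d_3$. It is compact, it is open in the set of flat connections, and it contains all the fixed ones. On $\cR$ the function $\nu^-$ has a constant value $\nu$. By Lemma \ref{index} and compactness, we can fix $t$ so that $Q_u^t$ has exactly $\nu$ negative eigenvalues for all $u\in\cR$.

On a neighborhood $O$ of $\cR$, the lowest $\nu$ eigenvalues stay negative and separated from the others. Their eigenvectors span a smooth subbundle $N\subset O\times E$. Let $\phi$ be the section of $E/N$ induced by $\mu$.

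By Lemma \ref{cone}, a limit direction $x$ at $u\in\cR$ has $Q^t_u(x)=0$, so $x\notin N_u$. Hence, after shrinking $O$,
\[
\phi^{-1}(0)=\cR .
\]
Write $O_s$ and $\phi_s$ for the slices at time $s$. We may assume that $O_0$ is $D$-invariant.

\smallskip
\noindent\emph{Proof of \textup{(1)}.}
At a fixed zero, the tangent space of the fixed set $O_0^D$ consists of the relative $\mathfrak t$-valued 1-cochains vanishing on the tree. The derivative of $\mu$ is the coboundary. It is injective because $H^1(W;\R)=0$. Its image meets $N$ trivially because $Q^t$ vanishes on coboundaries. As $\mathfrak t$ contributes $0$ to the index, the point is a nondegenerate zero of $\phi_0:O_0^D\to(E/N)^D$.

The section $\phi_0$ defines an Euler class in $D$-equivariant cohomology with compact supports and $\Z/2$ coefficients. Its integral over $O_0$ lies in the polynomial ring $H^*(BD;\Z/2)$. By the localization theorem (see \cite{AP}), the integral is the sum over the fixed zeros of the Euler class of the moving part of the fiber, divided by that of the moving part of the tangent space. The number of fixed zeros is odd, so the integral equals
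\[
w_1^{-d_1}w_2^{-d_2}w_3^{-d_3},
\]
where $w_1,w_2,w_3$ are the three nonzero linear forms. This is a polynomial only if all $d_i\le0$.

\smallskip
\noindent\emph{Proof of \textup{(2)}.}
Now $\rank(E/N)=\dim\cA$ and the integral is $1$. That is, a small transverse perturbation of $\phi_0$ has an odd number of zeros. Since $\phi^{-1}(0)$ is compact, the same holds for $\phi_1$.

Suppose that $\Ad\rho_1(\Lambda)$ is positive on a vector $(v_i)$, with $v_i\in\g$. Represent the Poincar\'e duals of the given spheres by relative cocycles with coefficients in $\Z[\pi_1W]$. For $u\in\cR\cap O_1$, let their values act on the $v_i$ through the holonomy of $u$, and sum over $i$. This gives cocycles $y_u\in E$, continuous in $u$. The holonomy on $Y_1$ is always $\rho_1$, so $Q^t_u(y_u)=Q_u(y_u)>0$.

The form $Q_u^t$ thus has signature $(1,\nu)$ on $\R y_u\oplus N_u$. It is negative definite on the $Q_u^t$-orthogonal complement of $y_u$ in that space. By Lemma \ref{cone}, every limit direction at $u$ is isotropic and $Q_u^t$-orthogonal to $y_u$. Hence none lies in $\R y_u\oplus N_u$.

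Extend $y$ continuously to a neighborhood of $\cR\cap O_1$. If the neighborhood is small enough, then on it $y_u\notin N_u$, and $\mu(u)\in\R y_u\oplus N_u$ only when $\mu(u)=0$. So $\phi_1-\epsilon y$ has no zeros there for any $\epsilon\ne0$. This contradicts the odd count. \qed

\section{Distinguishing the double covers}\label{S5}

Let $Y'$ be obtained from $Y$ by surgery on a framed link with null-homotopic components and linking matrix $\Lambda$ over $\Z[\pi_1Y]$. The trace of the surgery has fundamental group $\pi_1Y$, onto which $\pi_1Y'$ surjects. So an orthogonal representation $r$ of $\pi_1Y$ extends over the trace and restricts to $Y'$. The twisted signature of the trace is that of $r(\Lambda)$. The homology sequence of the trace relative to $Y'$ gives
\begin{equation}\label{null}
z(Y';r)=z(Y;r)+\dim\ker r(\Lambda).
\end{equation}

Let $M''$ be the result of surgery on the preimage of $\tau L$ in $M$. By Lemma \ref{link}, the linking matrix is $H(\tau f)\oplus H(\iota\tau f)$. We get $M'$ from $M''$ by surgery on the preimage of $\kappa L$, with matrix $-H(f)\oplus-H(\iota f)$.

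Every character of $\Gamma$ is trivial on $j(F)$, and $f$ has augmentation zero. So every character sends these two matrices to $I$ and $-I$. It follows that the traces identify the homology groups and linking forms of $M$, $M''$ and $M'$, and that $z$ and $\sigma$ agree on corresponding characters. In particular $|H_1(M')|=pq$.

\begin{proof}[Proof of Proposition \ref{distinct}]
Suppose that $W_0$ is a topological $\Z/2$-homology cobordism from $\#^nM'$ to $Y_0=(\#^nM)\#Z$.

We first find the characters of order $p$ that extend over $W_0$. Together with $0$, they form a metabolizer for the $p$-part of the linking form of $\partial W_0$. That is, they form an $n$-dimensional subspace $P$ of pairs $(\chi,\chi')\in(\Z/p)^n\oplus(\Z/p)^n$ on which $\sum\chi_i^2=\sum\chi_i'^2$. Here $\chi$ belongs to $Y_0$. Let $\wt\chi$ be its number of nonzero coordinates, so that $z(Y_0;\chi)=2\wt\chi$.

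Suppose that $(\chi,0)\in P$. Apply Theorem \ref{obs}(1) to $W_0$ with both orientations, taking $\rho_s$ trivial and $C=\{\diag(\chi,1,\chi^{-1})\}$. We obtain $|\sigma(Y_0,\chi)|\le\wt\chi$, and likewise for all nonzero multiples of $\chi$. Up to a common sign, the invariants of the nontrivial characters of $L(p,1)$ are $1-2k(p-k)/p$ for $0<k<p$ \cite{CG}. Their mean is $(2-p)/3$. Averaging over the multiples gives $\frac{p-2}3\wt\chi\le\wt\chi$. Since $p\ge7$, we have $\chi=0$. Thus each $\chi'$ has a unique partner $\chi$ in $P$.

For a diagonal representation $c$ of $\pi_1Y_0$ that is trivial on $\pi_1Z$, define $C(c)$ as follows. It consists of the representations that are trivial on $\pi_1Z$ and conjugate to $c$ on each of the $2n$ cyclic free factors. This is a product of conjugacy classes, and its tangent space at each point is $Z^1(\pi_1Y_0;\g)$. So it satisfies (a).

Let $\chi$ be the partner of $\chi'=(1,0,\dots,0)$. Apply Theorem \ref{obs}(1) with $C=C(\diag(\chi,1,\chi^{-1}))$ and the constant path $\diag(\chi',1,\chi'^{-1})$. Condition (c) holds by the uniqueness of partners. The two orientations of $W_0$ give
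\[
\wt\chi-1\pm\sigma\bigl(\partial W_0,(\chi,\chi')\bigr)\le0,
\]
so $\wt\chi\le1$. Since $\sum\chi_i^2=1$, the vector $\chi$ is a coordinate vector up to sign. The same conclusions hold for $q$.

Now put $Y_1=M''\#(\#^{n-1}M')$. Let $W$ be the union of $W_0$ and the trace of the surgery on the preimage of $\kappa L$, which leads from $Y_1$ to $\#^nM'$. Then $H_1(W;\Z/2)=0$, and the intersection form of $W$ is $-I$. Pull the path $\rho_s$ of Lemma \ref{alg} back to $M''$, and extend it trivially over the other summands of $Y_1$.

The operators $r_s(H(\tau f))$ and $r_s(H(\iota\tau f))$ are positive definite for all $s$, by Lemma \ref{alg}. So \eqref{null} gives $z(Y_1;\Ad\rho_s)=z(M;\Ad\rho_s)$. This is constant, because the finite order elements $\rho_s(x)$ and $\rho_s(y)$ stay in their conjugacy classes. Hence (b) holds.

By the first part of the proof, exactly one diagonal representation $c$ of $\pi_1Y_0$ that is trivial on $\pi_1Z$ has a common diagonal extension with $\rho_0$. It sends the generator of one $\Z/p$ factor to $\rho_0(x)^{\pm1}$ and that of one $\Z/q$ factor to $\rho_0(y)^{\pm1}$, and it is trivial on the other factors. So (a) and (c) hold for $C=C(c)$. For each root, $Y_0$ and $Y_1$ have the same $z$ and the same $\sigma$, since both invariants are additive under connected sum and unchanged when a character is inverted. Thus all $d_i=0$.

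The trace contains two spheres with intersection matrix $-H(f)$, where $F$ maps to $\pi_1Y_1$ through the preimage of $\kappa V$. Under $\Ad\rho_1$ this matrix has the eigenvalue $\|r_1(f)\|-1>0$. This contradicts Theorem \ref{obs}(2).
\end{proof}

\begin{rem}
Lemma \ref{alg} is false for $SU(2)$, since any two elements of $SU(2)$ can be simultaneously conjugated to their inverses. This symmetry is the classical counterpart of the invariance of the CJP under genus 2 mutation, and it is the reason for using $SU(3)$.
\end{rem}

\appendix
\section{Group ring calculations}

We prove Lemma \ref{alg} in three steps.

\smallskip
\noindent\emph{The element $b$.}
Call $(A,B)\in G^2$ \emph{good} if it generates a dense subgroup and
\[
(\tr A)^3\notin\R,\qquad \tr[A,B]\notin\R,\qquad |\tr A|\ne|\tr B|.
\]
The pairs generating dense subgroups form an open dense set \cite{Fi}. Each other condition removes a proper analytic subset; for the second, recall that every element of $G$ is a commutator. So the good pairs form an open dense set.

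No continuous automorphism of $\Ad G$ inverts both members of a good pair. Indeed, an inner one would make $A$ conjugate to $\zeta A^{-1}$ with $\zeta^3=1$, so $(\tr A)^3$ would be real. An outer one is complex conjugation followed by an inner one. It would give $\overline{\tr[A,B]}=\tr(A^{-1}B^{-1}AB)=\tr[A,B]$.

The solutions of $A^p=1$ become dense in $G$ as $p\to\infty$. So for all large $p,q$ there is $\rho:\Gamma\to G$ with $(\rho(x),\rho(y))$ good. The closure of the image of $(\rho,\rho\iota):\Gamma\to G^2$ projects onto both factors. By Goursat's lemma and the previous paragraph, it is all of $G^2$. As $G^2$ is perfect, the image of $[\Gamma,\Gamma]$ is dense too. Choose $b\in[\Gamma,\Gamma]$ with $(\rho(b),\rho(\iota b))$ good.

\smallskip
\noindent\emph{The path.}
Conjugating the images of $x$ and $y$ by one-parameter subgroups, we get a real analytic path $\rho_s$ from a diagonal representation $\rho_0$ to $\rho_1=\rho$. By the choice of $b$, the following hold at $s=1$:
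\begin{itemize}
\item $r_s(F)$ spans $\operatorname{End}_\R\g$, by density;
\item $r_s\not\cong r_s\circ\tau$, since an intertwiner would induce an automorphism of $\Ad G$ inverting a good pair;
\item $r_s\not\cong r_s\circ\iota\tau$, since $\tr\Ad A=|\tr A|^2-1$, so the traces of $b_1$ differ.
\end{itemize}
Each property is witnessed by the nonvanishing of an analytic function of $s$, namely a determinant or a difference of traces. Hence all three hold for all sufficiently small $s>0$.

Put $\Delta=4-b_1-b_1^{-1}-b_2-b_2^{-1}$. This element is fixed by $\tau$ and $\iota$. The operator $r_s(\Delta)$ is positive semidefinite, zero at $s=0$ and nonzero at $s=1$. By analyticity its trace is strictly increasing near $0$. Now restrict the path to a short initial segment and reparametrize it by $[0,1]$. Then the three properties hold at $s=1$, the function $\tr r_s(\Delta)$ is strictly increasing, and $\|r_s(\Delta)\|\le1/2$ throughout.

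Let $\mathcal F$ be the compact family of all $r_s\circ\tau$ and $r_s\circ\iota\tau$. No member of $\mathcal F$ is isomorphic to $r_1$: the trace of $\Delta$ would force $s=1$, which is excluded above.

\smallskip
\noindent\emph{The element $f$.}
Each $r\in\mathcal F$ is semisimple, and has the same dimension as the simple module $r_1$. So it does not contain $r_1$. By the density theorem there is $h_r\in\R[F]$ with $r_1(h_r)=1$ and $r(h_r)=0$.

We may assume that $h_r$ has norm at most 1 in every orthogonal representation. To arrange this, let $\ell\ge2$ bound the $\ell^1$-norm of $\bar h_rh_r$. Replace $h_r$ by $P(\bar h_rh_r)$, where $P(t)=1-(1-t)^2(1-t/\ell)^{2k}$ and $k$ is so large that $0\le P\le1$ on $[0,\ell]$.

By compactness of $\mathcal F$, a finite product $h$ of the $h_r$ satisfies $r_1(h)=1$ and $\|r(h)\|<1/8$ for all $r\in\mathcal F$. Approximate $h$ to within $1/8$ in $\ell^1$-norm by $h_0/m$, with $h_0\in\Z[F]$ and $m\ge4$.

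It remains to remove the denominator. P\'al's theorem (see \cite{Fe}) says that a continuous function on $[-1/2,1/2]$ vanishing at $0$ is a uniform limit of polynomials with integer coefficients. Let $\lambda>0$ be an eigenvalue of $r_1(\Delta)$. Then there is $P_0\in\Z[t]$ with
\[
P_0(0)=0,\qquad P_0(\lambda)\ge2/m,\qquad |P_0|\le3/m\ \text{ on }[0,1/2].
\]
The element $f=h_0P_0(\Delta)\in\Z[F]$ has augmentation zero. For $r\in\mathcal F$ we have $\|r(f)\|\le\frac m4\cdot\frac3m<1$. Applying $r_1(f)$ to a $\lambda$-eigenvector gives $\|r_1(f)\|\ge\frac{7m}8\cdot\frac2m>1$. \qed

\end{document}
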